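# FINITARY ISOMORPHISMS OF GIBBS POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

Soo and Wilkens proved that any two Poisson point processes on $\mathbb R^d$ are finitarily isomorphic. We show that interacting gases belong to the same class. In every dimension, the Lennard-Jones gas at low activity and the hard-sphere gas throughout its strong spatial mixing regime are finitarily isomorphic to a Poisson point process, equivariantly under all isometries.

## 1. Introduction

We first describe the processes and maps that appear in the main theorem. A *potential* is a measurable function $\varphi:(0,\infty)\to(-\infty,\infty]$ that is bounded below. We always assume that, for some $r_0\ge1$, it is finite and continuous on $[r_0,\infty)$, and that $|\varphi|$ is bounded there by a nonincreasing function $\psi$ with $\int^\infty\psi(r)r^{d-1}dr<\infty$. We write $\varphi(x)=\varphi(|x|)$ for $x\in\mathbb R^d$.

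The potential is *repulsive* if $\varphi\ge0$. It has a *strong core* if $r^d\varphi(r)\to\infty$ as $r\to0$. The hard-sphere potential has both properties. The Lennard-Jones potentials $c_1r^{-s}-c_2r^{-t}$, with $c_1,c_2>0$ and $s>t>d$, have a strong core. We only consider potentials with at least one of the two properties.

An *activity* is a bounded measurable function $a\ge0$ on $\mathbb R^d$. If it has bounded support, put

$$\Xi(a)=\sum_{n\ge0}\frac1{n!}\int a(x_1)\cdots a(x_n)\,e^{-H(x_1,\dots,x_n)}dx,\qquad H=\sum_{i<j}\varphi(x_i-x_j),$$

and let $\mu_a$ be the probability measure on finite sets with these weights. A *Gibbs process* with activity $z>0$ is an isometry-invariant point process whose law is a limit, on bounded measurable local functions, of mixtures of the measures $\mu_{z1_\Lambda}$, where the bounded sets $\Lambda$ in the $n$th mixture contain the ball $B(0,n)$.

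The $n$-point correlation functions of $\mu_{z1_\Lambda}$ are at most $C^n$, uniformly in $\Lambda$. This is immediate for repulsive potentials and is a theorem of Ruelle [17] for strong cores. We use its standard consequences: Gibbs processes exist for all $z$, have finite intensity, and satisfy the Dobrushin–Lanford–Ruelle (DLR) equations. The case $\varphi=0$ gives the Poisson process of intensity $z$.

An isometry-equivariant map between point processes is *finitary* if, almost surely, the exact output in the unit ball is determined by the input in a ball of finite random radius, which can itself be recognized from the input in that ball. A *finitary isomorphism* is a measure-preserving finitary map with a finitary inverse. Ornstein and Weiss [14] showed that all Poisson processes are isomorphic, and the following strengthening is our starting point.

**THEOREM 1** (Soo and Wilkens [19]). *Poisson point processes on $\mathbb R^d$ of any two positive intensities are finitarily isomorphic.*

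Following [13], a repulsive potential has *strong spatial mixing* at $z$ if there are $C,c>0$ with this property: for activities $a,a'\le z$ of bounded support, the restrictions of $\mu_a$ and $\mu_{a'}$ to any bounded set $\Delta$ are within total variation distance $C|\Delta|\exp(-c\operatorname{dist}(\Delta,\{a\ne a'\}))$.

**THEOREM 2** (Gases are finitarily Poisson). *Let $d\ge1$. A Gibbs process on $\mathbb R^d$ with potential $\varphi$ and activity $z$ is finitarily isomorphic to a Poisson point process in each of the following cases.*

(a) *$\varphi$ has a strong core and $z\le z_0$, where $z_0>0$ depends only on $\varphi$ and $d$.*

(b) *$\varphi$ is repulsive and $z\int(1-e^{-\varphi(x)})\,dx<e$.*

(c) *$\varphi$ is repulsive, has finite range, and has strong spatial mixing at $z$.*

The range in (b) is the uniqueness range of Michelen and Perkins [12]. Case (c) is not tied to a numerical bound; see [4, 13] for mixing results. A part of the proof works at every activity, and shows that each Gibbs process with a strong core splits off an independent Poisson process finitarily (Theorem 16).

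For processes indexed by $\mathbb Z$, Keane and Smorodinsky [9] extended finitary isomorphism theory from independent processes to Markov chains. Theorem 1 has likewise been extended to certain continuous-time Markov chains [18], reflected Brownian motions [10], and renewal and regenerative processes [21]. Those results concern $d=1$ and use regeneration. Wilkens [22] treated Poisson processes on other groups.

For interacting systems in higher dimensions, the published work we know gives maps in one direction. It includes finitary codings of lattice models [1, 5, 20], perfect simulation [2], and Poisson embeddings [11]. An isomorphism does not follow from such a map, because Ornstein's theorem on factors fails in the finitary category [3].

There are three obstacles to Theorem 2. First, for the Lennard-Jones gas the field at a point is unbounded below, and a distant cluster can change it by any amount. We reveal the points in an order that keeps all conditional laws bounded and uniformly continuous. Second, those laws depend on infinitely many points, whereas a finitary map must output exact positions. We put the discrepancy into auxiliary real numbers that are only ever read one digit at a time. These two ideas give the next result, in which $V$ is an independent unit-intensity Poisson process with i.i.d. uniform marks.

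**PROPOSITION 3.** *If $X$ is as in Theorem 2, then $(X,V)$ is finitarily isomorphic to $V$.*

The third obstacle is to remove $V$. In [6, 19], independent randomness is extracted by resampling points in selected balls. With an interaction of infinite range, no bounded window determines the law of such a point. We instead write $V$ into the fine digits of $X$, correct the small error in law that results, and repeat.

**PROPOSITION 4.** *Let $X$ be as in Theorem 2, or let $X$ be any Gibbs process whose potential has a strong core. Then $(X,V)$ is finitarily isomorphic to $X$.*

## 2. Preliminary results

### 2.1. Moving randomness

A *system* $\Omega$ is a finite or countable list of marked point processes, called *layers*, whose joint law is isometry-invariant. Marks lie in standard Borel spaces and are unaffected by isometries. Let $\mathcal F_n$ be generated by the first $n$ layers in $B(0,n)$. A random variable is *finitary* if there are events $E_n\in\mathcal F_n$, whose union has probability one, such that on $E_n$ it almost surely equals an $\mathcal F_n$-measurable variable.

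An equivariant map of systems is finitary if each output layer in each ball is finitary. This extends the definition in Section 1, and compositions of finitary maps are finitary. We write $\cong$ for finitary isomorphism. An isomorphism is *over* $\Omega$ if it leaves $\Omega$ unchanged. It can then be applied in the presence of further layers that are conditionally independent of its input given $\Omega$.

In a list of layers, $V$ always denotes a copy of the marked process above, independent of the rest. For a point process $Z$, the symbol $U_Z$ denotes uniform marks on $Z$ that are i.i.d. given the rest. The symbol $D_Z$ denotes the same marks presented differently: their $j$th binary digits form the $j$th of infinitely many layers. A finitary map can therefore read only finitely many digits of such a mark at a time. To output one, it suffices to approximate it finitarily to every prescribed accuracy, since it is almost surely not dyadic.

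Every atomless standard probability space is isomorphic to $[0,1]$, measurably in any parameters. We use this to split and merge marks.

Call a configuration *generic* if its interpoint distances are distinct and any $d+1$ of its points are affinely independent. An infinite generic configuration determines an orthonormal frame at any given location, finitarily and equivariantly. Indeed, its restriction to the smallest closed ball about that location containing at least $d+2$ points has no nontrivial symmetry, and a free Borel action of $O(d)$ has a Borel transversal. Every system $\Omega$ below has a nonempty generic finitary factor, so frames are available.

**LEMMA 5.** *Let the point process $Z$ be a finitary factor of $\Omega$.*

(a) *$(\Omega,V)\cong(\Omega,U_Z,V)$ over $\Omega$.*

(b) *If $Z$ is almost surely nonempty, then $(\Omega,V)\cong(\Omega,U_Z)$ over $\Omega$.*

(c) *$V$ is finitarily isomorphic to two independent copies of $V$.*

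PROOF. The Voronoi cells of a nonempty stationary point process are almost surely bounded, and hence finitary. For (a), each point of $V$ splits its mark. It keeps one part and gives one to each point of $Z$ in its cell, in order of distance.

If $Z$ is nonempty, use frames to identify each mark of $U_Z$ with a new uniform mark together with a marked Poisson process in its Voronoi cell. This gives $(\Omega,U_Z)\cong(\Omega,U_Z,V)$, as in [19]. Combined with (a), it proves (b). Applied to the points of $V$, it proves (c). □

The next lemma is in the spirit of the codes of Kalikow and Weiss [8]. Its matching argument is a variant of one in [7].

**LEMMA 6** (Storing digits). *If $Z$ is a finitary factor of $\Omega$, then $(\Omega,V)\cong(\Omega,D_Z,V)$ over $\Omega$.*

PROOF. Let $\Pi$ be the set of points of $V$. Identify each mark with the following data:

- a uniform variable $u$;
- a random set $K$ containing each $j\ge1$ independently with probability $2^{-j}$;
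- for each $j\in K$, a list of $2^j$ fair bits, held in *slots of type $j$*.

Every point has finitely many slots, and the slots of each type have intensity one.

For each $j$, we match $\Pi$ to the slots of type $j$ without looking at the bits. In phase $r=1,2,\ldots$, the unmatched points, in increasing order of $u$, each take the nearest free slot within distance $r$, if there is one. Ties are broken by the order of the list. Within a phase, a decision depends only on chains of points with decreasing $u$ and steps of length at most $2r$. The expected number of such chains with $n$ steps starting in a given ball is $O(C^n/n!)$. So each phase is well defined and finitary.

After all phases, an unmatched point and a free slot cannot both remain. By mass transport they have equal intensities, so by ergodicity neither remains.

Now let the $j$th digit of $D_\Pi$ at a point be the bit in its slot of type $j$, and merge $(u,K)$ into one uniform mark. The inverse is finitary because a point has only finitely many slots. Thus $V\cong(D_\Pi,V)$.

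Finally, each point of $\Pi$ deals its digits cyclically between itself and the points of $Z$ in its cell. Undoing the first isomorphism on the digits that $\Pi$ retains completes the proof. □

### 2.2. A partition with small cells

**LEMMA 7.** *For each $\delta\in(0,1/2)$, there is a finitary factor $T$ of $V$ whose points are more than $\delta$ apart and whose Voronoi cells lie within distance $\delta$ of their centers.*

PROOF. In phase $r=1,2,\ldots$, consider each point $v$ of $V$ whose mark is the least in $B(v,3r)$. Using its frame, run through a fixed dense sequence in $B(v,r)$, adding a point to $T$ whenever it is farther than $\delta$ from all points already present. The balls used in one phase are more than $\delta$ apart. After a ball has been processed, all of it is within $\delta$ of $T$, and no later phase adds a point in it.

The probability that $B(0,r/2)$ lies in a ball of phase $r$ tends to $6^{-d}$. Hence the invariant event that every bounded set lies in some processed ball has positive probability. By ergodicity it has probability one. □

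We write $\mathcal T$ for the system consisting of $T$ and the copy of $V$ that produced it. Thus $V\cong(\mathcal T,V)$.

### 2.3. Invertible sampling in a random order

Let $\mathcal W$ be the class of measurable functions $g\ge0$ on $\mathbb R^d$ with

$$\|g\|_{\mathcal W}=\sum_{k\in\mathbb Z^d}\sup_{k+[0,1]^d}g<\infty.$$

It contains $\min(1,|\varphi|)$. It is closed under sums, under convolution with nonnegative integrable functions, and under the operators $S_\rho g(x)=\sup_{|y-x|<\rho}g(y)$. Sums of $g\in\mathcal W$ over $\delta$-separated sets are uniformly bounded and have uniformly small tails.

A *sampler* is a sequence $N=(u_n,h_n)_{n\ge1}$ of independent uniform points in rectangles $I_n\times[0,M_n]$. For a function $p$ on $[0,1]$, let $N(p)$ be the first $u_n$ with $h_n<p(u_n)$. We need two samplers.

- **(S1)** Every rectangle is $[0,1]\times[0,M]$. We use this for probability densities $p\le M$.
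- **(S2)** The first rectangle is $[0,\theta]\times[0,1/\theta]$ and the others are $(\theta,1]\times[0,2]$, where $1/2<\theta<1$. We use this for probability densities with $\theta\le p\le1/\theta$.

In both cases $N(p)$ has density $p$, and the mean number of proposals examined is bounded uniformly in $p$. For (S2), an output in $[0,\theta]$ must be the first proposal.

The *margin* $m(N,p)$ is the least value of $|h_n-p(u_n)|$ among the examined proposals. Changing $p$ uniformly by less than the margin does not change the output. Summing over proposals gives

$$\mathbb P(m(N,p)\le e)\le Ce\qquad(e\ge0).\tag{2.1}$$

We regard a whole sampler as a single mark, which is equivalent to a uniform mark.

Now let $\Omega$ contain a uniformly separated set $Z$ of *sites*, carrying *times* $\tau_i$ that are i.i.d. uniform given $Z$. Fix one of the two samplers. For $i\in Z$ and $y\in[0,1]^Z$, let $p_i^y$ be a density suitable for it. We require $p_i^y$ to depend measurably and equivariantly on $\Omega$ and $y$, and to involve $y$ only at sites earlier than $i$. The family $p$ is *regular* if the following hold.

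- **(R1)** There are constants $\varepsilon_r\to0$ and equivariant functions $p_{i,r}^y$, depending finitarily on $\Omega$ and on $y$ only in $B(i,r)$, such that $\|p_i^y-p_{i,r}^y\|_\infty\le\varepsilon_r$ for all $y$.
- **(R2)** There is $c\in\mathcal W$ such that $\|p_i^y-p_i^{y'}\|_\infty\le\sum_{j:\,y_j\ne y'_j}c(i-j)$ for all $y,y'$.

No smallness of $c$ is assumed. The proof of the next lemma uses the bounding-chain idea of [5].

**LEMMA 8.** *Let $p$ be regular and let $(N_i)_{i\in Z}$ be samplers that are i.i.d. given $\Omega$. Almost surely the equations*

$$Y_i=N_i(p_i^Y),\qquad i\in Z,\tag{2.2}$$

*have a unique solution. It is a finitary factor of $(\Omega,N)$, and $Y_i$ does not depend on later samplers. Moreover, for each $i$ there is a finite set of sites such that every $y$ satisfying (2.2) on that set has $y_i=Y_i$.*

PROOF. We assign values on increasing sets $G_n$, starting with $G_0=\varnothing$. Let $y^n$ equal the assigned values on $G_n$ and zero elsewhere, and put

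$$e_i^n=\sum_{j\notin G_n,\ \tau_j<\tau_i}c(i-j).$$

Add a new site $i$ to $G_{n+1}$ if $m(N_i,p_i^{y^n})>e_i^n$, and set $Y_i=N_i(p_i^{y^n})$. By (R2), every $y$ agreeing with $Y$ on $G_n$ then has $N_i(p_i^y)=Y_i$.

Given $\Omega$, the sampler $N_i$ is independent of this construction at earlier sites. So (2.1) gives

$$\mathbb P(i\notin G_{n+1}\mid\Omega)\le C\sum_{j:\,\tau_j<\tau_i}c(i-j)\,\mathbb P(j\notin G_n\mid\Omega).$$

Iterate and average over the times. A given list of $n+1$ distinct sites has decreasing times with probability $1/(n+1)!$. Therefore $\mathbb P(i\notin G_n\mid Z)\le C_1^n/(n+1)!$. Every site is eventually assigned, and $Y$ solves (2.2).

Let $\varepsilon'_r\to0$ bound the sum of $c(i-j)$ over sites outside $B(i,r)$. We define finite *certificates* recursively. A certificate for the value $t$ at $i$ consists of an integer $r$, a finite set $F$ of earlier sites, and certificates for values $(y_j)_{j\in F}$. With $y=0$ off $F$, we require that $N_i(p^y_{i,r})=t$ and

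$$m(N_i,p_{i,r}^y)>\varepsilon_r+\varepsilon'_r+\sum_{j\in Z\cap B(i,r)\setminus F,\ \tau_j<\tau_i}c(i-j).$$

By (R1), (R2) and induction, any configuration satisfying (2.2) at the finitely many sites of a certificate takes the certified values.

Every site added to $G_{n+1}$ has a certificate, by induction on $n$. Indeed, take for $F$ the earlier sites of $G_n\cap B(i,r)$. As $r\to\infty$, the right side of the last display tends to $e_i^n$, while $p^y_{i,r}$ tends uniformly to $p_i^{y^n}$.

There are countably many possible shapes of certificate, and each can be checked finitarily. This proves the remaining assertions. Equivariance follows from uniqueness. □

Say that $Y$ is *generated* by $p$ if, conditionally on $\Omega$ and the earlier values, each $Y_i$ has density $p_i^Y$.

**LEMMA 9** (Invertible sampling). *If $Y$ is generated by a regular family, then $(\Omega,Y,V)\cong(\Omega,N,V)$ over $\Omega$, by an isomorphism under which (2.2) holds.*

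PROOF. By Lemmas 5 and 6, it suffices to show that $(\Omega,Y,U_Z,D'_Z)\cong(\Omega,N,D_Z)$.

Fix a site $i$, and write $p=p_i^Y$ and $y=Y_i$. Then $p(y)>0$ almost surely. By (R1), there are bounds $p_r^-\uparrow p$ and $p_r^+\downarrow p$ that are finitary in $(\Omega,Y)$.

Given $N(p)=y$, the sampler is described by the pair $t$ consisting of the accepted index $n$ and the sequence with $u_n$ deleted. Let $\nu$ be the measure on such pairs which, for each $n$, is $|I_n|^{-1}$ times the product law of the remaining coordinates. The conditional density of $t$ with respect to $\nu$ is

$$k(t)=\frac{1\{y\in I_n,\ h_n<p(y),\ h_l\ge p(u_l)\text{ for }l<n\}}{p(y)}.$$

Put $k_0=0$, and for $r\ge1$ put

$$k_r(t)=\frac{1\{y\in I_n,\ h_n<p_r^-(y),\ h_l>p_r^+(u_l)\text{ for }l<n\}}{p_r^+(y)}.$$

These functions are finitary and increase $\nu$-almost everywhere to $k$.

Divide $[0,1]$ into consecutive intervals of lengths $\int(k_r-k_{r-1})\,d\nu$. Identify the $r$th interval with the atomless measure $(k_r-k_{r-1})\nu$. This converts $U_i$ into a pair $(r,t)$, finitarily in both directions, and $t$ has density $k$. Let $N_i$ be the sampler described by $(y,t)$, and set

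$$D_i=p(y)\bigl[k_{r-1}(t)+D_i'\,(k_r(t)-k_{r-1}(t))\bigr].\tag{2.3}$$

Given $t$, this variable is uniform. It can be approximated finitarily to any accuracy, which is all that is required to output its digits. Conversely, given $(\Omega,Y,t,D_i)$, the index $r$ is found by comparisons that are almost surely strict. Equation (2.3) then gives the digits of $D'_i$.

Perform this conversion at all sites. Given $\Omega$ and all earlier triples $(Y_j,N_j,D_j)$, the value $Y_i$ has density $p_i^Y$, and $N_i$ has the law of a sampler conditioned to produce $Y_i$. Hence $(N_i,D_i)$ has the unconditioned product law. The output therefore has the required law.

Finally, Lemma 8 recovers $Y$ finitarily from $(\Omega,N)$, after which the conversion can be undone at each site. □

### 2.4. Ratios of partition functions

For an activity of bounded support, define

$$\kappa(x;a)=\Xi(ae^{-\varphi(x-\cdot)})/\Xi(a).$$

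Differentiating the series for $\Xi$ shows that $\log\Xi(a)-\log\Xi(a')$ equals

$$L(a,a')=\int_0^1\!\!\int(a-a')(x)\,\kappa\bigl(x;a'+t(a-a')\bigr)\,dx\,dt.\tag{2.4}$$

Call $\lambda>0$ *admissible* if $\kappa$ is uniformly bounded on activities at most $\lambda$, and there is an integrable $J\ge0$ such that

$$|\kappa(x;a)-\kappa(x;a')|\le(J*|a-a'|)(x)\qquad\text{for all }a,a'\le\lambda.\tag{2.5}$$

In that case $\kappa(x;a)=\lim_{\Lambda\uparrow\mathbb R^d}\kappa(x;a1_\Lambda)$ exists for every $a\le\lambda$ and satisfies the same bounds. Formula (2.4) then defines $L(a,a')$ whenever $a,a'\le\lambda$ and $a-a'$ is integrable.

**LEMMA 10.** *If $\varphi$ has a strong core, then some $\lambda>0$ is admissible. In cases (b) and (c) of Theorem 2, $\lambda=z$ is admissible.*

We prove Lemma 10 in Section 4.1.

## 3. Proof of Theorem 2

Throughout this section $X$ is a Gibbs process with activity $z$, and $\lambda$ is given by Lemma 10.

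### 3.1. Revealing the points in rounds

Take $\mathcal T$ from Lemma 7, independent of $X$. Order the points of $X$ in each cell by their distance from its center. Let $\xi_k$ consist of the first $k$ points of each cell, or all its points if there are fewer. In round $k$ we pass from $\xi_{k-1}$ to $\xi_k$.

More generally, suppose that we ask for the first $k_i$ points of cell $i$ and obtain the configuration $\xi$. The *unexplored set* $O$ is the union, over the cells that supplied all $k_i$ points, of the part of the cell farther from the center than those points. Put

$$b(x)=z\,1_O(x)\exp\Bigl(-\sum_{y\in\xi}\varphi(x-y)\Bigr).\tag{3.1}$$

A configuration yields $\xi$ exactly when it is the union of $\xi$ and a subset of $O$. So under $\mu_{z1_\Lambda}$, the density of $\xi$ is proportional to

$$z^{|\xi|}e^{-H(\xi)}\,\Xi(b1_\Lambda),\tag{3.2}$$

and given $\xi$ the remaining points have law $\mu_{b1_\Lambda}$.

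Let $\alpha=\inf_{r\le2\delta}\varphi(r)$, with $\delta$ small enough that $\alpha\ge0$. Let $\beta$ be a deterministic bound for the total attraction exerted on any location by one point from each cell. We may take $\beta=O(\delta^{-d})$, and $\beta=0$ if $\varphi$ is repulsive.

Suppose that every $k_i$ is $k-1$ or $k$. An unexplored location then has at least $k-1$ revealed points in its own cell, while no cell has more than $k$. Consequently

$$b\le z\,e^{k\beta-(k-1)\alpha}.\tag{3.3}$$

This is why we reveal in rounds: only the most crowded cells remain unexplored, and there repulsion outweighs attraction. The same comparison underlies the classical stability estimates [16].

Call round $k$ *tame* if the right side of (3.3) is at most $\lambda$. In cases (b) and (c), every round is tame for every $\delta$. For a strong core, $\alpha-2\beta\to\infty$ as $\delta\to0$. Hence, for any $z$, all rounds $k\ge2$ are tame once $\delta$ is small.

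For case (a), fix $\delta$ with $\alpha\ge2\beta$ and put $z_0=\lambda e^{-\beta}$. With this $\delta$ and $z\le z_0$, every round is tame.

Write $\Omega_k=(\mathcal T,\xi_k)$.

**LEMMA 11.** *If round $k$ is tame, then $(\Omega_k,V)\cong(\Omega_{k-1},V)$ over $\Omega_{k-1}$.*

PROOF. Let $Z_k$ be the set of centers of cells containing exactly $k-1$ points of $\xi_{k-1}$. Give these sites times, drawn from $V$ by Lemma 5.

Let $O_i$ be the part of cell $i\in Z_k$ left unexplored after round $k-1$. Using the frame at $i$, identify $O_i$ with $[0,1/2]$ so that normalized volumes correspond. If the cell has a $k$th point, let $Y_i$ be its code. Otherwise let $Y_i$ be uniform on $(1/2,1]$, drawn from $V$. This gives

$$(\Omega_k,V)\cong(\Omega_{k-1},\tau,Y,V).$$

For any $y\in[0,1]^{Z_k}$, let $b$ be the activity (3.1) obtained when the cells earlier than $i$ have outcomes $y$ and the other cells are left as in $\xi_{k-1}$. By tameness, $b\le\lambda$. For $x\in O_i$, obtain $b_x$ by setting $b$ to zero on the part of $O_i$ nearer to $i$ than $x$. Obtain $b_\infty$ by setting $b$ to zero on all of $O_i$. Define

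$$p_i^y=\begin{cases}2|O_i|\,b(x)\,\kappa(x;b_x)\,e^{L(b_x,b)}&\text{at the code of }x,\\[2pt]2e^{L(b_\infty,b)}&\text{on }(1/2,1].\end{cases}\tag{3.4}$$

With $b1_\Lambda$ in place of $b$, this is the density of the next outcome under $\mu_{b1_\Lambda}$. Letting $\Lambda$ increase shows that (3.4) is a probability density. Admissibility bounds it uniformly, so sampler (S1) applies.

We check regularity. If two numbers $ze^{-w}$ and $ze^{-w'}$ are at most $\lambda$, they differ by at most $\lambda\min(1,|w-w'|)$. Changing $y_j$ affects one revealed point and the unexplored part of cell $j$. So for some $g\in\mathcal W$,

$$|b(x)-b'(x)|\le\sum_{j:\,y_j\ne y'_j}g(x-j).\tag{3.5}$$

By (2.4) and (2.5), condition (R2) holds with $c$ a multiple of $S_1(g+J*g)$.

For (R1), use only the cells with centers in $B(i,r)$ in (3.1), cap the result at $\lambda$, and set it to zero outside $B(i,r/2)$. Each cell has at most $k$ revealed points. Thus the error in $b$ on $B(i,r/2)$ tends uniformly to zero. Since $J$ is integrable, so does the error in (3.4).

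These local functions approximate the finite-volume conditional densities equally well whenever $\Lambda\supset B(i,r)$. Fix $\mathcal T$ and assign times to all its cells. Test the finite-volume identity for the conditional law of $Y_i$ against bounded local functions, using the local approximation to the density. Pass to the limit defining $X$, and then let $r\to\infty$. This shows that $Y$ is generated by $p$.

Lemma 9 now replaces $Y$ by samplers. Lemma 5 returns the samplers and the times to $V$. □

**PROPOSITION 12.** *If every round $k>m$ is tame, then $(\mathcal T,X,V)\cong(\Omega_m,V)$ over $\Omega_m$.*

PROOF. Lemmas 11 and 5(b) give isomorphisms

$$\Theta_k:(\Omega_{k-1},U_{Z_k})\longrightarrow(\Omega_k,U_{Z_k})$$

over $\Omega_{k-1}$. Here we work on the invariant event $Z_k\ne\varnothing$, and do nothing off it. The map is finitary, since it is needed in a ball only when a cell of $Z_k$ meets that ball.

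Start from $(\Omega_m,V)\cong(\Omega_m,U_T)$. In round $k$, each site of $Z_k$ splits a new uniform mark off its current one. Apply $\Theta_k$ to these new marks, and set its output marks aside permanently. After the round, all current and set-aside marks are i.i.d. given $\Omega_k$.

Each cell contains finitely many points, so it takes part in finitely many rounds, and we can see when it has finished. The procedure therefore has a finitary limit. This limit consists of $(\mathcal T,X)$ with a finite list of independent uniform marks at each site. The length of the list is determined by the number of points in the cell.

For the inverse, note that every $\Omega_k$ is a finitary factor of $(\mathcal T,X)$. We can thus apply $\Theta_k^{-1}$ to the marks set aside in round $k$, without reference to any other round. At a given site, finitely many such applications recover all the marks that were split off, and hence the original mark.

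Finally, merge each list into one mark and apply Lemma 5(b). □

PROOF OF PROPOSITION 3. Choose $\delta$ so that every round is tame. Proposition 12 with $m=0$ gives
$$(X,V)\cong(\mathcal T,X,V)\cong(\mathcal T,V)\cong V.\qquad\square$$

### 3.2. Writing the auxiliary randomness into the process

Under the hypotheses of Proposition 4, all rounds $k\ge3$ are tame for all small $\delta$. This is the only hypothesis used in this subsection.

Put $R=r_0+1$. A *pair* in a configuration consists of two points less than $R$ apart, each at distance at least $R$ from every other point. For $\eta\in(0,1)$, an *$\eta$-dimer* is a pair such that:

- its length lies in $(r_0,r_0+\eta)$;
- no third point lies within $3R$ of its midpoint;
- no other pair has its midpoint within $4R$ of its midpoint.

These conditions depend only on the configuration within $6R$ of the midpoint.

To *stretch* a dimer is to change its length within $(r_0,r_0+\eta)$, keeping its midpoint and direction. Stretching any collection of dimers does not change which points form pairs or dimers. Indeed, a moving point stays more than $2R$ from all points except its partner, and more than $3R$ from the midpoints of all other pairs. This invariance plays the role of the selection rules of [6].

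For each $\eta$, the process $X$ has infinitely many $\eta$-dimers almost surely. By stationarity it has either none or infinitely many, so the event that it has none is determined, up to a null set, outside $B(0,6R)$. By the DLR equations, given this exterior, there is positive probability that the ball contains exactly two points, both in $B(0,R)$ and at a distance in $(r_0,r_0+\eta)$. These points form a dimer, so the event is null.

Now consider the $\eta$-dimers of $\xi=\xi_2$, indexed by their midpoints. Divide $(r_0,r_0+\eta)$ into equal subintervals of length $\zeta$. Let $Y_i\in[0,1]$ be the relative position of the length of dimer $i$ in its subinterval. Let $\bar\xi$ be obtained by stretching each dimer to the center of its subinterval. Thus $\xi$ is equivalent to $(\bar\xi,Y)$.

**LEMMA 13.** *Fix $\eta$, a sufficiently small $\delta$, and $\theta\in(1/2,1)$. If $\zeta$ is small enough, the law of $Y_i$ given $(\mathcal T,\bar\xi)$ and all other coordinates has a density $q_i^Y$ with $\theta\le q_i^y\le1/\theta$ for all $y$. These densities satisfy (R1) and (R2).*

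PROOF. A dimer point is alone in its cell, whatever the coordinates $y$ are. So the unexplored set $O$ does not depend on $y$, and it lies more than $2R$ from every dimer midpoint. Since round 3 is tame, the activity (3.1) is at most $\lambda$ for all $y$.

Fix the coordinates other than $y_i$. When $y_i=t$, let $\ell_t$ be the length of dimer $i$, let $w_t(x)$ be the potential its two points create at $x$, and let $b_t$ be the activity (3.1). In particular, $b_t=b_0e^{w_0-w_t}$ on $O$. Define

$$q_i^y(t)\ \propto\ \ell_t^{\,d-1}\exp\Bigl(-\varphi(\ell_t)-\sum_xw_t(x)+L(b_t,b_0)\Bigr),\tag{3.6}$$

where the sum is over the other points of $\xi$. By (3.2) and polar coordinates, the same formula with $b_t1_\Lambda$ gives the conditional density in finite volume.

For $|x-i|>2R$, we have $|w_t(x)-w_0(x)|\le g_\zeta(x-i)$, where $\|g_\zeta\|_{\mathcal W}\to0$ as $\zeta\to0$. This follows from continuity of $\varphi$ and dominated convergence using $\psi$. Also

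$$|b_t(x)-b_0(x)|\le\lambda g_\zeta(x-i),$$

and $\xi$ has at most two points in each cell. Hence the logarithm of (3.6) has uniformly small oscillation in $t$. This proves the bounds on $q_i^y$.

Changing the other coordinates changes $b_0$ and $b_t$ as in (3.5), for some $g\in\mathcal W$. On $O$ we have $b_t-b_0=b_0(e^{w_0-w_t}-1)$. So by (2.4) and (2.5), each changed coordinate $j$ contributes at most

$$C\int g_\zeta(x-i)\,(g+J*g)(x-j)\,dx$$

to the change in $L(b_t,b_0)$. This is a function of $i-j$ in $\mathcal W$. The same holds for its contribution to the sum in (3.6), and (R2) follows.

The truncation in Lemma 11, together with the integrability of $g_\zeta$, gives (R1). It also applies uniformly in large $\Lambda$. As in that lemma, we may therefore pass to the limit in the finite-volume identity for the conditional law. □

**LEMMA 14** (One writing step). *Let $F$ be a finitary random variable of $(X,V)$, and let $0<\varepsilon<1$. There is a finitary automorphism $(X,V)\mapsto(X',V')$ with the following properties.*

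(i) *$X'$ arises from $X$ by changes of two kinds. Some disjoint two-point sets change their length within $(r_0,r_0+\varepsilon)$, keeping their midpoint and direction. In addition, points are added or removed within some sets of diameter at most $\varepsilon$, each containing two points common to $X$ and $X'$.*

(ii) *For some $\rho$, there is an event of probability greater than $1-\varepsilon$, determined by $X'$ in $B(0,\rho)$, on which $F$ is a function of $X'$ in that ball.*

PROOF. *Choice of parameters.* We make the following choices in order. In each, the stated event is to have probability greater than $1-\varepsilon/5$.

1. Choose $\rho_1$ and an event $E_1$, determined by $(X,V)$ in $B(0,\rho_1)$, on which those data determine $F$.
2. Choose $\eta<\varepsilon$ so that $X$ has no $\eta$-dimer with midpoint in $B(0,\rho_1+R)$.
3. Let $Z$ be the set of dimer midpoints of $X$. It is generic, by local absolute continuity. Lemma 5(b), with $\Omega=Z$, converts $V$ into marks $U_Z$. Choose $\rho_2>\rho_1+R$ and an event $E_2$, determined by $(Z,U_Z)$ in $B(0,\rho_2)$, on which those data determine $V$ in $B(0,\rho_1)$.
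4. Put $\rho=\rho_2+8R$. Choose a small $\delta<\varepsilon/2$ so that no two points of $X$ in $B(0,\rho)$ are within $2\delta$ of each other.

Next choose $\theta$ so close to one that $4(1-\theta)$ times the largest possible number of dimer midpoints in $B(0,\rho_2)$ is less than $\varepsilon/5$. Finally take $\zeta$ from Lemma 13.

*Preparing the marks.* If $U_i>1-\theta$, put $U'_i=U_i$. Otherwise split $U_i$ into a uniform variable $U'_i$ on $[0,1-\theta]$ and a spare uniform mark. The $U'_i$ are again i.i.d. uniform on $[0,1]$. By Lemma 5, the spare marks can be converted into $(\mathcal T,V)$.

Let $\xi=\xi_2$. Use Lemma 5(a) to return to $V$ the marks $U'_i$ of dimers of $X$ that are not dimers of $\xi$. In the same way, draw new marks for dimers of $\xi$ that are not dimers of $X$. Then apply Proposition 12 with $m=2$. The system is now

$$(\mathcal T,\bar\xi,Y,U',V).$$

Draw times for the dimers of $\xi$ from $V$. Complete each $U'_i$ to a sampler $N_i$ of type (S2) whose first proposal is $u_1=\theta U'_i$. Put $\Omega=(\mathcal T,\bar\xi,\tau)$.

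*Resampling.* Update each dimer once, in order of time. At site $i$, use $N_i$ and the density $q_i$, evaluated with the new coordinates at earlier sites and the old coordinates at later sites. By Lemma 13 this is a regular family over $(\Omega,Y)$. Lemma 8 defines the new coordinates $Y'$, and Lemma 9 gives

$$(\Omega,Y,N,V)\cong(\Omega,Y,Y',V).$$

A single update is reversible for the conditional law of $Y$ given $(\mathcal T,\bar\xi)$. So if only finitely many sites are updated, the joint law is invariant under exchanging $Y$ and $Y'$ while replacing $\tau$ by $1-\tau$. By the last assertion of Lemma 8, finite sweeps converge to the infinite one. The symmetry therefore holds for $Y'$ as well.

We may now apply Lemma 9 in the reversed order to obtain

$$(\Omega,Y,Y',V)\cong(\Omega,Y',N,V).$$

The symmetry also shows that, given $\Omega$, the field $Y'$ has the same law as $Y$. Return the samplers and times to $V$. We have reached $(\mathcal T,\xi',V)$, where $\xi'$ is the configuration $(\bar\xi,Y')$. Invert Proposition 12 and merge $\mathcal T$ into $V$ to obtain $(X',V')$.

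*Verification.* The configurations $\xi$ and $\xi'$ differ by stretching dimers. All other points of $X$ and $X'$ lie in cells containing two common points of $\xi$ and $\xi'$. This proves (i).

For (ii), consider three conditions on $X'$:

- no two points in $B(0,\rho)$ are within $2\delta$ of each other;
- no dimer has its midpoint in $B(0,\rho_1+R)$;
- every dimer with midpoint in $B(0,\rho_2)$ has its coordinate in $(\theta(1-\theta),\theta)$.

The first implies that $X=\xi$ and $X'=\xi'$ in $B(0,\rho_2+7R)$. All four configurations then have the same dimer midpoints in $B(0,\rho_2)$. Together with the second condition, this gives $X=X'$ in $B(0,\rho_1)$. Under the third, the relevant samplers accepted their first proposals, and $U_i=U'_i=Y'_i/\theta$.

Under these conditions, $X'$ in $B(0,\rho)$ thus determines $(Z,U_Z)$ in $B(0,\rho_2)$ and $X$ in $B(0,\rho_1)$. We can check $E_2$, recover the original $V$ in $B(0,\rho_1)$, check $E_1$, and recover $F$.

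The first two conditions each fail with probability less than $\varepsilon/5$, since $X'$ has the law of $X$. Each $Y'_i$ has density at most 2, so the probability that the first condition holds and the third fails is less than $\varepsilon/5$. Including $E_1$ and $E_2$ proves (ii). □

It remains to iterate Lemma 14 without losing the finitary property.

PROOF OF PROPOSITION 4. Say that a configuration is *$t$-calm* in a ball if no distance between two of its points in that ball is within $t$ of $0$ or $r_0$. For a fixed ball, the probability that $X$ is $t$-calm tends to one as $t\to0$.

Put $(X_0,V_0)=(X,V)$ and $\varepsilon_1=1/2$. At step $m$, the restriction of $(X_0,V_0)$ to $B(0,m)$ is a finitary variable of $(X_{m-1},V_{m-1})$. Apply Lemma 14 to it with $\varepsilon=\varepsilon_m$. We obtain $(X_m,V_m)$, a radius $\rho_m\ge m$, and a decoding event $A_m$ for $X_m$. Then choose $\varepsilon_{m+1}\le\varepsilon_m/2$ so that $\mathbb P(X\in C_m)>1-2^{-m}$, where

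$$C_m=\{\text{configurations that are }4\varepsilon_{m+1}\text{-calm in }B(0,\rho_m+R+2)\}.$$

*Claim. Let $n>m$. If $X_m\in C_m$ or $X_n\in C_m$, then $X_m=X_n$ in $B(0,\rho_m)$.*

Property (i) is symmetric, so we can run the steps between $m$ and $n$ starting from the calm configuration. Call its points in $B(0,\rho_m+R+2)$ *native*, and follow them as they move. Call all other points, including those added later, *foreign*.

Step $j$ moves a point by at most $\varepsilon_j/2$. Distances between native points therefore change by at most $2\varepsilon_{m+1}$ in total. By calmness, each of the two-point sets in (i), whether stretched or common to both configurations, contains a foreign point. It follows that foreign points advance toward the origin by at most $\varepsilon_j$ in step $j$, and by at most one in total. Every change takes place within distance $R$ of a foreign point. This proves the claim.

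Since $\mathbb P(X_m\in C_m)\to1$, the claim shows that $X_m$ stabilizes almost surely in each ball. The limit $X_\infty$ has the law of $X$. It is a finitary factor of $(X_0,V_0)$, because the finitary event $X_m\in C_m$ certifies that nothing more will change in $B(0,\rho_m)$.

Conversely, suppose that $X_\infty\in C_m\cap A_m$. Then $X_n\in C_m$ for all large $n$, so the claim gives $X_m=X_\infty$ in $B(0,\rho_m)$. Hence $X_m\in A_m$, and we can decode $(X_0,V_0)$ in $B(0,m)$. The event $X_\infty\in C_m\cap A_m$ is local, and its probability tends to one. So the map $(X_0,V_0)\mapsto X_\infty$ has a finitary inverse. □

### 3.3. Proof of the main theorem

PROOF OF THEOREM 2. Propositions 4 and 3 give $X\cong(X,V)\cong V$. The potential $\varphi=0$ falls under case (b), so every Poisson process $\Pi$ also satisfies $\Pi\cong V$. Therefore $X\cong\Pi$. □

## 4. Concluding remarks

We give the deferred proof of Lemma 10, show that integrability of the interaction alone is not enough, record a consequence at arbitrary activity, and pose a question.

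### 4.1. Admissible activities

PROOF OF LEMMA 10. *Strong cores.* Such a potential is stable [16, 17], meaning that $H(x_1,\dots,x_n)\ge-Kn$ for some $K$. Let $u_n$ be the sum, over connected graphs on $n$ points, of the products of $e^{-\varphi}-1$ over their edges. By [15, Proposition 1],

$$|u_n(x_1,\dots,x_n)|\le e^{Kn}\sum_{\text{trees}}\ \prod_{\text{edges }ij}\bigl(1-e^{-|\varphi(x_i-x_j)|}\bigr).$$

Choose $\lambda$ with $\lambda e^{K+1}\int(1-e^{-|\varphi|})<1$. By Cayley's formula, the Mayer series

$$\kappa(x;a)=\sum_{n\ge0}\frac1{n!}\int u_{n+1}(x,y_1,\dots,y_n)\prod_i a(y_i)\,dy$$

converges absolutely and is bounded uniformly for $a\le\lambda$. Telescoping the product gives (2.5) with

$$J(x-y)=\sum_{n\ge0}\frac{\lambda^n}{n!}\int|u_{n+2}(x,y,y_1,\dots,y_n)|\,dy_1\cdots dy_n.$$

The same tree bound shows that $J$ is integrable.

In the remaining cases put $f=1-e^{-\varphi}\in\mathcal W$. The number $\kappa(x;a)$ is the $\mu_a$-expectation of $\exp(-\sum_y\varphi(x-y))$, where $y$ runs over the configuration. In particular $0<\kappa\le1$.

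*Case (c).* Along a line segment of activities, with derivative $\dot a$, formula (2.4) gives

$$\dot\kappa(x;a)=\kappa(x;a)\int\dot a(y)\Bigl[e^{-\varphi(x-y)}\kappa(y;ae^{-\varphi(x-\cdot)})-\kappa(y;a)\Bigr]dy.$$

The two activities in brackets differ only near $x$. Each $\kappa(y;\cdot)$ is the expectation of a $[0,1]$-valued function of the configuration near $y$. By strong spatial mixing, the bracket is at most $f(x-y)+C'e^{-c|x-y|}$ in absolute value. This proves (2.5).

*Case (b).* We use the integral identity of Michelen and Perkins [12, Section 2]:

$$\kappa(x;a)=e^{-s},\qquad s=\int f(x-w)\,a(w)\,\kappa(w;a_{x,w})\,dw.\tag{4.1}$$

Here $a_{x,w}(y)=a(y)e^{-\varphi(x-y)}$ if $|y-x|<|w-x|$, and $a_{x,w}(y)=a(y)$ otherwise. The square-root contraction below is also theirs. We need to extract an integrable spatial bound from it.

Fix a bounded $v\ge0$ of bounded support. Let $E(x)$ be the supremum of $|\dot\kappa(x;a)|/\sqrt{\kappa(x;a)}$ over all segments of activities at most $z$ with $|\dot a|\le v$. By (2.4), $E\le2\int v$. The map $a\mapsto a_{x,w}$ preserves this class of segments.

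Suppose that $E\le u$ for a bounded measurable $u$. Differentiating (4.1) gives

$$\frac{|\dot\kappa(x;a)|}{\sqrt{\kappa(x;a)}}\le(f*v)(x)+\int k(w)u(w)\,dw,$$

where

$$k(w)=e^{-s/2}f(x-w)\,a(w)\sqrt{\kappa(w;a_{x,w})}.$$

We have $k(w)\le zf(x-w)$. By the Cauchy–Schwarz inequality and $se^{-s}\le1/e$,

$$\int k\le\Bigl(se^{-s}z\int f\Bigr)^{1/2}\le\gamma:=\Bigl(\frac ze\int f\Bigr)^{1/2}<1.$$

Choose $\rho$ so that the measure $\sigma=\gamma\delta_0+zf(w)1_{\{|w|\ge\rho\}}dw$ has total mass less than one. Splitting the integral at $|w-x|=\rho$ shows that

$$E\le u\quad\Longrightarrow\quad E\le f*v+\sigma*S_\rho u.$$

Start from the constant bound and iterate, using $S_\rho(\sigma*u)\le\sigma*S_\rho u$ and $S_\rho(f*v)\le(S_\rho f)*v$. The constant term tends to zero, and we obtain

$$E\le J*v,\qquad J=f+\sum_{n\ge1}\sigma^{*n}*S_{n\rho}f.$$

Since $f\in\mathcal W$, we have $\int S_{n\rho}f=O(n^d)$. So $J$ is integrable. Finally $|\dot\kappa|\le E$, and taking $v=|a-a'|$ proves (2.5). □

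### 4.2. The decay assumption

The uniqueness theorem of [12] needs only integrability of $1-e^{-\varphi}$. Theorem 2(b) is false in that generality.

**PROPOSITION 15.** *Let $Q\subset(0,\infty)$ have positive measure outside every bounded interval. A nonempty finitary factor of a Poisson process has, with positive probability, two points whose distance lies in $Q$.*

PROOF. Let $X$ be the factor. There are $w\ge1$ and an event $E$ of positive probability, determined by the input in $B(0,w)$, on which that input determines $X\cap B(0,1)$ and this set is nonempty and of bounded size. Define a finite nonzero measure on $B(0,1)$ by $\nu(A)=\mathbb E[|X\cap A|;E]$.

For $|t|>2w$, the inputs in $B(0,w)$ and $B(t,w)$ are independent. So the expected number of pairs of points of $X$ in $B(0,1)\times B(t,1)$ with distance in $Q$ is at least

$$\iint 1_Q(|x-y-t|)\,\nu(dx)\,\nu(dy).$$

The integral of this expression over $|t|>2w$ is positive. □

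Take such a set $Q$ with $\int_Qr^{d-1}dr<\infty$. Let $\varphi=\infty$ on $Q$ and $\varphi=0$ elsewhere. Then $1-e^{-\varphi}$ is integrable, but the Gibbs process is not a finitary factor of a Poisson process at any positive activity.

### 4.3. Products at arbitrary activity

Soo and Wilkens [19, Proposition 4] showed that a Poisson process is finitarily isomorphic to its product with an independent Poisson process. The same is true of Gibbs processes with a strong core, with no assumption of uniqueness or mixing.

**THEOREM 16.** *Let $X$ be a Gibbs process, at any activity, whose potential has a strong core. Let $\Pi$ be an independent Poisson process. Then $X$ is finitarily isomorphic to $(X,\Pi)$.*

PROOF. Proposition 4 gives $X\cong(X,V)$, and the proof of Theorem 2 gives $V\cong\Pi$. □

For these processes, a finitary isomorphism with a Poisson process therefore exists as soon as one exists with the help of independent randomness.

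### 4.4. Beyond summable influence

We have not shown that Theorem 2 holds whenever the Gibbs process is unique. The summability in (2.5) is essential to Lemma 8, and should not be expected at a critical point. The following question remains open.

**QUESTION 1.** If a Gibbs process with a finite-range potential is a finitary factor of a Poisson process, must it be finitarily isomorphic to one?
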